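# Topology of EPYM AdS black holes with non-Abelian hair

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Einstein-power-Yang-Mills (EPYM) AdS black hole has been assigned the thermodynamic topological number $W=1$. That count covers only the Wu-Yang solution. We count all static, spherically symmetric, purely magnetic black holes of the theory, including the colored ones, for every real exponent $1/2<\gamma\le7/2$. For any boundary value of the gauge field other than the Wu-Yang value, we prove that there is a positive minimum temperature and that $W=0$. At the Wu-Yang value and below an explicit pressure, there are infinitely many colored black holes at every temperature. The winding numbers of those with at most $k$ nodes add up to $(-1)^{k+1}$ for large $k$. We also show that for $\gamma\ge1$ the small Wu-Yang phase is a saddle of the thermal potential.

## I. Introduction

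Black holes in AdS spacetime undergo phase transitions, such as the Hawking-Page transition [1] and the small/large transition of charged black holes [2]. Wei, Liu and Mann [3] treated the equilibrium states as defects with winding numbers $\pm1$, whose sum $W$ is a topological number. They later arranged black holes into four classes [4]. Charged AdS black holes belong to $W^{1+}$. The Schwarzschild-AdS black hole belongs to $W^{0-}$, which has no state at low temperature and a small/large pair at high temperature. The subject is reviewed in Ref. [5].

Du, Li, Ma and Gu [6] applied the argument principle to the thermal potential of the EPYM AdS black hole. They found $W=1$ for $\gamma=1,\frac54,\frac32,\dots$, and computed Kramers rates for the small/large transition. Other ensembles were considered in Ref. [7]. In these works the gauge field is frozen in the Wu-Yang form, so the horizon radius is the only variable.

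A Yang-Mills theory also has colored black holes, which are not known in closed form. For $\gamma=1$ they were found in AdS in Refs. [8,9]. Kichakova et al. [10] observed numerically that, at generic magnetic charge, the lowest families form two branches above a minimum temperature. Breitenlohner, Maison and Lavrelashvili [11] mapped the corresponding solitons, partly numerically. They identified an extremal throat that supports oscillations for $|\Lambda|<15/4$. Asymptotically flat colored black holes of a logarithmic theory were recently constructed numerically [12]. To our knowledge, the topological number of the colored solutions has not been determined for any $\gamma$.

We determine it here, and the answer is not $1$. Two ideas are borrowed. Defining the invariant as the degree of a proper boundary map follows Anderson's work on vacuum Einstein metrics [13]. The throat analysis adapts the approach of Refs. [11,14]. The main new ingredient is a compactness theorem for all the black holes of the power-law theory.

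Section II defines the topological number and Sec. III computes it. Section IV treats the phases of the first-order transition, and Sec. V summarizes.

## II. Construction of the topological number

For a family labeled by its horizon radius $r_h$, the thermal potential $U=M-TS$ obeys $dU/dS=T_+-T$. Here $T_+$ is the Hawking temperature and $T$ is that of the ensemble. The number $W$ of Ref. [3] is then the Brouwer degree of $r_h\mapsto T_+$. We extend this definition to solutions with hair.

The action is $I=\frac12\int\sqrt{-g}\,(R-2\Lambda-\mathcal F^\gamma)$ with $\gamma>1/2$. We set $\lambda=-\Lambda=8\pi P>0$ and use the proper distance $s$ from the horizon:

$$g=-A^2dt^2+ds^2+r^2d\Omega^2,\qquad \mathcal A\propto w(\tau_1d\vartheta+\tau_2\sin\vartheta\,d\varphi)+\tau_3\cos\vartheta\,d\varphi .$$

A prime denotes $d/ds$. Define $h=r'/r$, $a=A'/A$, $Q=(2q^2)^\gamma/2>0$ and

$$X=\frac{2w'^2}{r^2}+\frac{(1-w^2)^2}{r^4},\qquad \theta=\frac{2w'^2}{r^2X}\in[0,1],\qquad \rho=QX^\gamma,\qquad p=AX^{\gamma-1}w'.$$

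We normalize $\mathcal F=2q^2X$, so that $w\equiv0$ is the Wu-Yang solution of Ref. [6]. The reduced Lagrangian is $A(1+r'^2+\lambda r^2-r^2\rho)+2A'rr'$, and the field equations are

$$2h'=\lambda+r^{-2}-3h^2-\rho,\tag{1}$$

$$(r^2A')'=r^2A\,[\lambda+(2\gamma-1)\rho],\tag{2}$$

$$p'=AX^{\gamma-1}w(w^2-1)/r^2,\tag{3}$$

$$h^2+2ah=\lambda+r^{-2}+(2\gamma\theta-1)\rho.\tag{4}$$

Equation (4) is a constraint preserved by the others. Equations (1) and (4) give

$$(r'/A)'=-\gamma\theta\rho\,r/A\le0.\tag{5}$$

With $\chi=1+2(\gamma-1)\theta\ge\min(1,2\gamma-1)$, Eq. (3) reads

$$w''+\beta w'+\mu w=0,\qquad \beta=\frac{a-(\gamma-1)(4-2\theta)h}{\chi},\qquad \mu=\frac{(2-\chi)(1-w^2)}{\chi r^2}.\tag{6}$$

At the horizon we impose $r=r_h$, $w=w_h$, $r'=w'=A=0$ and $A'=1$. Below, $c$ and $C$ denote positive constants that do not depend on the solution. By Eq. (2) we have $a>0$, so

$$|w'|'\le C\left(|w||1-w^2|/r^2+|h||w'|\right).\tag{7}$$

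The system is locally Lipschitz for $s>0$, even at $X=0$. Indeed, $\theta$ is homogeneous of degree zero in $(w',(1-w^2)/r)$, and it always multiplies a term of degree at least one. For $w_h\ne\pm1$, integrating Eqs. (1)–(3) from $s=0$ gives a contraction on a short interval. For $w_h=\pm1$, Eq. (7) and Gronwall's inequality force $w\equiv\pm1$ and show that nearby solutions converge to this one. Each pair $(r_h,w_h)$ therefore determines one solution, which depends continuously on it.

Let $\Omega$ be the set of pairs whose solution exists for all $s\ge0$, with $r\to\infty$ and $X\to0$. These are the asymptotically AdS black holes. On $\Omega$ we define

$$T_+=\frac1{2\pi}\lim_{s\to\infty}\frac{r'}A,\qquad 
b=\begin{cases}\lim\limits_{s\to\infty} w,&\gamma<3/2,\\[2pt] \lim\limits_{s\to\infty}2\pi T_+\,p,&\gamma\ge3/2.\end{cases}\tag{8}$$

The lapse with the standard normalization at infinity is $2\pi T_+A$, so $T_+$ is the Hawking temperature. For $\gamma<3/2$, the boundary value $b$ fixes the magnetic charge $q(1-b^2)$. For $\gamma\ge3/2$, we show below that $w$ is bounded only if $b=0$, which is why the flux is prescribed instead. The Wu-Yang solution has $b=0$ in both cases.

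Put $\Phi=(T_+,b)$. Whenever $\Phi^{-1}(T,b_0)$ is compact, we define

$$W(T,b_0)=\deg\big(\Phi,\Omega,(T,b_0)\big).\tag{9}$$

This is the total winding number of the planar vector field $(T_+-T,\,b-b_0)$. We use the standard properties of the Brouwer degree [15], which require only continuity of $\Phi$.

At a regular point where the branch can be labeled by $r_h$, the winding number is the sign of $(\partial T_+/\partial r_h)_b\,(\partial b/\partial w_h)_{r_h}$. The first factor gives the heat-capacity sign used in Ref. [3]. The second keeps the sum invariant when a branch turns back in $r_h$.

On the Wu-Yang line $w_h=0$ we have $4\pi T_+=r_h^{-1}+\lambda r_h-Qr_h^{1-4\gamma}$. This runs from $0$ to $\infty$ as $r_h$ increases from the extremal radius $r_e$, defined by

$$Qr_e^{2-4\gamma}=1+\lambda r_e^2 .$$

Restricting to that line gives degree $1$, which is the result of Ref. [6].

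## III. Topology of the colored EPYM AdS black hole system

Call a solution *expanding* on $[0,s]$ if $r'\ge0$ there. By Eq. (5), every solution in $\Omega$ has $r'>0$ for $s>0$, and $r''(0)>0$.

Equation (1) gives $(r+\lambda r^3/3-rr'^2)'=\rho r^2r'$, so an expanding solution satisfies

$$h^2\le\lambda/3+r^{-2}.\tag{10}$$

By Eq. (3), once $|w|$ exceeds $1$, both $|w|$ and $|p|$ increase, and $p$ has the sign of $w$. Thus $K=\max(1,|w|)$ is nondecreasing. We write $\Xi=K/r$.

Consider the interval of length $\ell=c\min(r,1)$ that ends at a given point, cut off at $s=0$ if necessary. On it the radius is at least $r/2$ and $h\ell\le C$. It contains a point with $|w'|\le2K/\ell$, by the mean value theorem or because $w'(0)=0$. Integrating Eq. (7) from that point gives

$$|w'|/r\le C(\Xi+\Xi^3)\quad(r\ge1),\qquad r|w'|\le CK^3\quad(r\le1).\tag{11}$$

### A. The asymptotic region

Fix $m$ with $1<m<\min\{2,\frac2{2\gamma-1}\}$ if $\gamma<3/2$, and with $\frac2{2\gamma+1}<m<\frac2{2\gamma-1}$ if $\gamma\ge3/2$. Let $\nu=\min(m,1)$, so that $m\le2\nu$.

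**Lemma 1.** *There is $\varepsilon\in(0,1)$ with the following property. If a solution is expanding on $[0,s_1]$ and $\Xi(s_1)\le\varepsilon$, then it belongs to $\Omega$. For $s\ge s_2:=s_1+1$ and $\xi=r/r(s_2)$,*

$$h\ge c_0>0,\qquad |w'|/r\le C\xi^{-m},\qquad \Xi\le C\xi^{-\nu},\qquad X\le C\xi^{-2m}.\tag{12}$$

*Proof.* While $\Xi\le1$, Eq. (11) gives $\Xi'\le C\Xi$ and $X\le C\Xi^2$. Hence $\Xi$, $\eta:=|w'|/r$ and $\rho$ are $O(\varepsilon)$ on $[s_1,s_2]$. As long as $\rho\le\lambda/2$, Eq. (1) gives $2h'\ge\lambda/2-3h^2$. The solution therefore keeps expanding, and $h\ge c_0$ from $s_2$ on.

Choose a fixed $C_1$ with $\eta(s_2)<C_1\varepsilon$. Suppose that $\eta\le C_1\varepsilon\xi^{-m}$ holds up to some point. Integrating $dK/dr\le\eta/h$ gives $\Xi\le C\varepsilon\xi^{-\nu}$, and so $X\le C\varepsilon^2\xi^{-2m}$. Equations (4) and (10) then give $a\ge h-C\varepsilon$.

If $\eta=C_1\varepsilon\xi^{-m}$ at that point, then $1-\theta\le\Xi^4/(2\eta^2)=O(\varepsilon^2)$ and $|\mu w/w'|\le C\Xi^3/\eta=O(\varepsilon^2)$. Equation (6) yields

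$$(\ln\eta)'\le-\frac{2h}{2\gamma-1}+C\varepsilon<-mh$$

for small $\varepsilon$. The bound is therefore never reached. The solution continues for all $s$ and satisfies Eq. (12). ∎

It follows from Eqs. (1) and (4) that $h$ and $a$ tend to $\sqrt{\lambda/3}$. Integrating Eqs. (5) and (3) with Eq. (12), we find that the limits (8) exist and

$$2\pi T_+\ge c\,r'(s_2)/A(s_2),\tag{13}$$

$$|b-w|\le Cr(s_1)\,\xi^{1-m}\quad(\gamma<\tfrac32),\qquad |b-2\pi T_+p|\le Cr(s_1)^2\,\xi^{2-m(2\gamma+1)}\quad(\gamma\ge\tfrac32).\tag{14}$$

The conditions $r'(s_1)>0$ and $\Xi(s_1)<\varepsilon$ are open, and the tail estimates are locally uniform. Hence $\Omega$ is open, $T_+>0$, and $\Phi$ is continuous.

If $b\neq0$, then $w$ eventually has the sign of $b$. This is clear for $\gamma<3/2$. For $\gamma\ge3/2$, the derivative $w'$ eventually has that sign, and $X^{\gamma-1}\eta\ge cr^{-2}$. If $w$ were bounded, we would have $X\le C\max(\eta^2,r^{-4})$. This forces $\eta\ge cr^{-2/(2\gamma-1)}\ge c/r$, that is $|w'|\ge c$, a contradiction. So $w$ diverges with the sign of $b$.

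From now on, $s_1$ denotes the first point at which $\Xi\le\varepsilon$.

**Lemma 2.** *Consider a solution in $\Omega$. If $\Xi(s_1)=\varepsilon$, then $r(s_1)\le C(1+|b|)$. If $s_1=0$, then $T_+\ge cr_h$.*

*Proof.* In the first case $K(s_1)=\varepsilon r(s_1)$. For $\gamma<3/2$ the claim follows from $K\le\max(1,|b|)$.

For $\gamma\ge3/2$ we may assume $K(s_1)\ge2$. On $[s_2,s_2+1]$ the quantities $r$, $|w|$ and $2\pi T_+A$ are all comparable to $r(s_1)$, and $X\ge c$. Since $|p|$ increases, Eq. (3) gives $|b|\ge cr(s_1)^2$.

In the second case $r'(1)\ge c_0r_h$, and $A(1)\le C$ by Eq. (2). Equation (13) gives the claim. ∎

### B. Small horizons

The next lemma is the only place where the upper bound on $\gamma$ is used.

**Lemma 3.** *Let $1/2<\gamma\le7/2$. There is $r_0\in(0,1)$ such that every solution in $\Omega$ with $r_h\le r_0/2$ reaches $r=r_0$ within a bounded proper distance, and there $r'\ge1/2$ and $A\le Cr_h$.*

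*Proof.* Write $v=r'$ and $\kappa=2-1/\gamma\in(0,2)$. We work at small radii, where $v\le2$.

*Step 1: $|w|$ stays near $1$.* Equation (1) gives $2v'\le2/r-\rho r$. Hence $\int\rho r\,ds\le C$ over any interval whose length does not exceed its smallest radius. If $|1-w^2|\ge d$ on an interval of length comparable to $r$, it follows that $d\le Cr^\kappa$.

The condition $r''(0)>0$ also gives $|1-w_h^2|\le Cr_h^\kappa$. By the symmetry $w\to-w$ we may take $w_h$ close to $1$. By Eq. (11), a first zero of $w$ would be preceded by an interval of length $cr$ on which $|w|\le1/2$. This is impossible at small $r$. So $w>0$, and $|w-1|$ is nondecreasing by Eq. (3). Using the interval of length $r$ that follows a given point, we obtain $|w-1|\le Cr^\kappa$.

*Step 2: a better power.* We may assume $w\not\equiv1$. Set $\zeta=d\ln|w-1|/d\ln r$, so that $\theta=2v^2\zeta^2/[2v^2\zeta^2+(w+1)^2]$. Eliminating $h'$ and $a$ from Eq. (6) by Eqs. (1) and (4) gives

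$$\begin{aligned}\chi v^2\frac{d\zeta}{d\ln r}={}&(2-\chi)w(w+1)+v^2\zeta\,[\chi(1-\zeta)+(\gamma-1)(4-2\theta)]\\&-\tfrac12(1+\chi)\,\zeta\,(1+\lambda r^2-v^2)+(1-\theta)\,\zeta\rho r^2 .\end{aligned}\tag{15}$$

For $0\le\zeta\le2$ the last term is nonnegative, and the other terms equal $G(\zeta,v)+O(r^\kappa)$, where

$$G=(2-\zeta)\big[1+(2\gamma-1)v^2\zeta\big]-\frac{(\gamma-1)v^2\zeta^3(1-v^2)}{2+v^2\zeta^2}.$$

We claim that $G(\kappa,v)>0$ for $0\le v\le1$. This is evident for $\gamma\le1$. For $\gamma>1$, put $y=\kappa^2v^2$. Then

$$(2+y)\,G(\kappa,v)=\Big(1+\frac{\gamma-1}\kappa\Big)y^2+(5-2\gamma)y+\frac2\gamma .$$

For $\gamma\le5/2$ no coefficient is negative. For $5/2<\gamma\le7/2$ the discriminant is less than $4-4(\gamma+1)/\gamma<0$. This proves the claim.

By continuity and Eq. (10), there is $\delta>0$ with $\kappa+\delta<2$ such that the right side of Eq. (15) is positive at $\zeta=\kappa+\delta$ for small $r$. At the horizon,

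$$\zeta=\frac{w(w+1)}{1+\lambda r^2-\rho r^2}>\kappa+\delta .$$

Hence $\zeta>\kappa+\delta$ up to a fixed small radius. Integrating inward from that radius gives $|w-1|\le Cr^{\kappa+\delta}$. The argument for Eq. (11), with the monotone quantity $|w-1|$ in place of $K$, gives $r|w'|\le C|w-1|$. Therefore

$$\rho r^2\le Cr^{2\gamma\delta}.$$

*Step 3: the redshift.* Choose $r_0$ so that $\rho r^2\le1/2$ for $r\le r_0$. Then $d(rv^2)/dr\ge1/2$, so $v^2\ge(1-r_h/r)/2$. This bounds the proper distance to $r_0$.

The radius $2r_h$ is reached within a distance $Cr_h$, along which $A''\le CA/r_h^2$. Thus $v/A\ge c/r_h$ at $2r_h$. Beyond that radius $v\ge1/2$, and Eq. (5) gives $d\ln(v/A)/dr\ge-Cr^{2\gamma\delta-1}$. This is integrable at $r=0$, so $v/A\ge c/r_h$ at $r_0$. ∎

### C. Nodes

For $w_h\ne0$ let $n$ be the number of zeros of $w$. They are simple, by uniqueness.

**Lemma 4.** *The function $n$ is bounded near every point of $\Omega$. Near a solution with $w_h\neq0$ and $k$ nodes, $n\in\{k,k+1\}$, and $n=k$ wherever $b=0$. If $b\ne0$, then*

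$$\operatorname{sgn}b=(-1)^n\operatorname{sgn}w_h .\tag{16}$$

*In particular, $n$ is locally constant on $\{b\ne0\}$.*

*Proof.* Equation (16) holds because $w$ eventually has the sign of $b$. We now show that, locally uniformly in $\Omega$, a zero at sufficiently large $s$ is the last zero and forces $b\ne0$.

Suppose $w'>0$ at such a zero. If $w$ later reaches $1$, it keeps growing and the claim follows. Otherwise $|\mu|\le C/r^2$ while $w>0$. The ratio $u=w'/w$ starts from $+\infty$ and obeys $u'=-u^2-\beta u-\mu$. Recall that $a/h\to1$.

- If $\gamma\ge1$, then $\beta\le a$. At $u=r^{-3/2}$ we have $u'/u\ge-a-Cr^{-1/2}>-\frac32h$. So $u>r^{-3/2}$ forever, $w$ increases, and $(\ln p)'\ge-r^{-1/2}$ is integrable. Hence $b>0$.
- If $\gamma<1$, then $\beta\ge a$. At $u=-r^{-1/2}$ we have $u'\ge(a-o(1))r^{-1/2}>\frac12hr^{-1/2}$. So $u>-r^{-1/2}$ forever, $\ln w$ is bounded below, and $b>0$.

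Near $s=0$, Eq. (7) keeps the zeros away from the horizon. On a compact interval of positive $s$, Eq. (6) has bounded coefficients, so the number of zeros is locally bounded. Simple zeros persist under perturbation. These facts give the remaining statements. ∎

### D. Compactness

The nodes accumulate below the pressure $P_*$ defined by

$$8\pi P_*=\frac{5-2\gamma}{2\gamma}\Big(\frac5{2\gamma Q}\Big)^{1/(2\gamma-1)}\quad(\gamma<5/2).\tag{17}$$

We put $P_*=0$ for $\gamma\ge5/2$. Since $\lambda r_e^2$ increases with $\lambda$, the condition $P<P_*$ is equivalent to $2\gamma\lambda r_e^2+2\gamma-1<4$. For $\gamma=q=1$ it reduces to the bound $|\Lambda|<15/4$ of Ref. [11].

**Proposition 1.** *Let $1/2<\gamma\le7/2$. Any sequence in $\Omega$ with $T_+$ and $|b|$ bounded above has a subsequence of one of two kinds:*

*(a) it converges in $\Omega$;*

*(b) $b\to0$ along it. If in addition $P<P_*$ and $w_h\ne0$ along it, then $n\to\infty$.*

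*Proof.* We pass to subsequences freely. By Lemma 2, $r(s_1)$ is bounded, and so is $K\le\varepsilon r(s_1)$ on $[0,s_1]$. Put $s_0=0$ if $r_h>r_0/2$. Otherwise define $s_0$ by $r(s_0)=r_0$. On $[s_0,s_2]$ the quantities $r$, $1/r$, $h$, $w$ and $w'$ are bounded. By Eq. (2),

$$a'=\lambda+(2\gamma-1)\rho-a^2-2ah\le C-a^2 .\tag{18}$$

*Case 1: $s_1-s_0$ is bounded.* Suppose that $r_h\to0$. Lemma 3 and Eq. (4) bound $a(s_0)$, and Eq. (18) then gives $A(s_2)\le Cr_h$. By Eq. (13), $T_+\ge c/r_h\to\infty$, which is excluded.

So the horizon data converge to a point with $r_h>0$, and $s_1$ is bounded. The uniform bounds show that the limiting solution exists and expands up to $\lim s_1$, where $\Xi\le\varepsilon$. It lies in $\Omega$ by Lemma 1. This is alternative (a).

*Case 2: $s_1-s_0\to\infty$.* Since $r$ is monotone and bounded, there are subintervals whose length tends to infinity and on which the variation of $r$ tends to zero. Let $\sigma_j$ be their midpoints. Equation (18) bounds $a$ at distance at least $1$ from $s_0$. The solutions translated by $\sigma_j$ therefore converge locally to a bounded solution on the whole line with $h\equiv0$.

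For this limit, Eq. (1) gives $\rho=\lambda+r^{-2}>0$, and Eq. (4) gives $\theta=0$. Thus $w$ is a constant other than $\pm1$. Equation (6) forces $w=0$, and hence $r=r_e$. Equation (18) becomes $a'=a_e^2-a^2$, where

$$a_e^2=2\gamma\lambda+(2\gamma-1)/r_e^2>\lambda .$$

Its only bounded nonnegative solution on the whole line is $a=a_e$. The limit is the extremal Wu-Yang throat.

In particular, $\beta\to a_e$ and $\mu\to r_e^{-2}$ uniformly on bounded intervals around $\sigma_j$. If $P<P_*$, then $a_e^2<4r_e^{-2}$. The Prüfer angle of Eq. (6) then advances at a rate bounded below on arbitrarily long intervals, so $n\to\infty$.

It remains to prove that $b\to0$. Define $H=r^{4\gamma}(2\gamma\theta-1)X^\gamma$, which is a function of $w$ and $rw'$ alone. Its expansion near the origin and its derivative, computed from Eq. (3), are

$$H=-1+2\gamma(w^2+r^2w'^2)+\dots,\qquad H'=-2\gamma\theta\,r^{4\gamma}X^\gamma\,[a-(4\gamma-3)h].\tag{19}$$

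Fix a small $h_1\in(0,c_0)$, and let $\tau_j\le s_2$ be the first point after $\sigma_j$ with $h=h_1$. On $[\sigma_j,\tau_j]$, Eq. (18) keeps $a\ge\sqrt\lambda/2>(4\gamma-3)h$, so $H$ does not increase. The origin is a strict local minimum of $H$. Therefore $(w,w')\to0$ at $\tau_j$, however long this interval is.

The data at $\tau_j$ converge to data with $w=w'=0$, $h=h_1$ and $r\ge r_e$. The solution they generate has $w\equiv0$ and $d(rr'^2)/dr=1+\lambda r^2-Qr^{2-4\gamma}\ge0$, so it extends to $r=\infty$. By continuous dependence, $w$ and $w'$ tend to zero at every fixed large radius. So does $2\pi T_+|p|\le r'X^{\gamma-1}|w'|$. The uniform tail bound (14) gives $b\to0$. ∎

### E. The topological number

**Theorem 1.** *Let $1/2<\gamma\le7/2$, $P>0$ and $b_0\ne0$.*

1. *There is $T_{\min}>0$ such that no black hole with $b=b_0$ has $T_+<T_{\min}$.*
2. *For every $T>0$ the set $\Phi^{-1}(T,b_0)$ is compact, and $W(T,b_0)=0$.*
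3. *There are $R$ and $T_1$ such that, for $T>T_1$, no solution has $r_h=R$. Those with $r_h>R$ have total winding number $+1$, and those with $r_h<R$ have total winding number $-1$. In particular, both kinds exist.*

*Statements 2 and 3 also hold if only solutions with at most $k$ nodes are counted, for any $k\ge0$. The numbers $R$ and $T_1$ can be chosen independent of $k$ and uniform for bounded $b_0$.*

*Proof.* By symmetry take $b_0>0$. A sequence with $b=b_0$ and $T_+\to0$ would have a limit point in $\Omega$ by Proposition 1. This contradicts $T_+>0$ and proves statement 1.

For $0\le k\le\infty$ let $\Omega_k=\{b>0,\ n\le k\}$. By Lemma 4 it is open and closed in $\{b>0\}$. By Proposition 1, $\Phi$ maps $\Omega_k$ properly into the quadrant $T>0$, $b>0$. Its degree is therefore constant on the quadrant, and it vanishes by statement 1. This proves statement 2.

Now let $b_0\le b_1$, and take $R\ge2/\varepsilon$ larger than the bound $C(1+b_1)$ of Lemma 2. Every solution with $r_h\ge R$ and $|b|\le b_1$ then has $|w_h|<\varepsilon r_h$. Let $T_1=(1+\lambda R^2)/(4\pi R)$ and $T>T_1$. Consider the trapezoid

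$$D=\{R\le r_h\le R',\ |w_h|\le\varepsilon r_h\},$$

which lies in $\Omega$ by Lemma 1. On its sides the following hold.

- For $r_h=R$, Eq. (5) gives $T_+\le r''(0)/2\pi\le T_1<T$.
- For $r_h\ge R'$ with $R'$ large, Lemma 2 gives $T_+>T$.
- For $w_h=\varepsilon r_h$ we have $n=0$ and $b>b_1$.
- For $w_h=-\varepsilon r_h$ we have $b<-b_1$.

The function equal to $b$ on $\Omega_k$ and to $0$ elsewhere is continuous. Pair it with $T_+$ and subtract $(T,b_0)$. The resulting vector field is homotopic, without zeros on $\partial D$, to $(r_h-\frac12(R+R'),\,w_h)$. Its degree on $D$ is therefore $+1$. Since the total is zero, the solutions with $r_h<R$ contribute $-1$. ∎

The same trapezoid argument, applied to $\Phi$ itself, shows that the solutions with $b=0$ and $r_h>R$ also form a compact set of degree $+1$. We now count all solutions with $b=0$, which is the boundary condition of Ref. [6].

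**Theorem 2.** *Let $1/2<\gamma<5/2$, $0<P<P_*$ and $T>0$. Let $Z_k$ consist of the solutions with $\Phi=(T,0)$ that are either Wu-Yang solutions or have at most $k$ nodes. For all sufficiently large $k$, the set $Z_k$ is compact and isolated from the other solutions, and its total winding number is*

$$W_k=(-1)^{k+1}.\tag{20}$$

*For every sufficiently large $k$ there is a black hole with temperature $T$, $b=0$ and exactly $k$ nodes. At sufficiently high temperature there is one for every $k\ge0$.*

*Proof.* Take $R$ and $T_1$ from Theorem 1 with $b_1=1$. Choose $T'\ge T$ above $T_1$ and above the temperatures of all Wu-Yang solutions with $r_h\le R$.

The Wu-Yang solutions with $T_+\in[T,T']$ form a compact set. By Lemma 4, $n\le k_0$ near that set for some $k_0$. Let $k\ge k_0$ and consider the union of the sets $Z_k$ over these temperatures. It is compact by Proposition 1 and Lemma 4, and it is relatively open in $\Phi^{-1}([T,T']\times\{0\})$ by Lemma 4. By homotopy invariance, $W_k$ has the same value at $T$ and at $T'$.

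At $T'$, the solutions with $r_h>R$ have bounded $n$. For large $k$ they all lie in $Z_k$ and contribute $+1$. None of the solutions with $r_h<R$ is a Wu-Yang solution. Let $Y_j^\pm$ be the set of those with $j$ nodes and $\pm w_h>0$. These sets are compact and isolated, again by Proposition 1 and Lemma 4. The symmetry $w\to-w$ reverses the orientation of both the domain and the target of $\Phi$. Hence $Y_j^+$ and $Y_j^-$ have the same degree $d_j$.

Fix any $k\ge0$. For $0<b_0\le1$, the solutions in $\Omega_k$ with $\Phi=(T',b_0)$ and $r_h<R$ have total degree $-1$, by Theorem 1. As $b_0\to0$, Proposition 1 and Lemma 4 show that they accumulate only on the sets $Y_j^\pm$ with $j\le k$.

If $j<k$, every point near $Y_j^\pm$ with $b>0$ lies in $\Omega_k$. For $j=k$, Eq. (16) shows that the nearby points with $b>0$ have $k$ nodes near one of the sets $Y_k^\pm$ and $k+1$ nodes near the other. Only the former are counted. Therefore

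$$2(d_0+\dots+d_{k-1})+d_k=-1\qquad(k\ge0).$$

This recursion gives $d_k=(-1)^{k+1}$, so every $Y_k^\pm$ is nonempty. For large $k$ we obtain $W_k=1+2\sum_{j\le k}d_j=(-1)^{k+1}$. Finally, $W_k\ne W_{k-1}$ shows that $Z_k\ne Z_{k-1}$ at the original temperature $T$. ∎

The critical pressure quoted in Ref. [6] is $8\pi P_c=\frac{2\gamma-1}{2\gamma}[2\gamma(4\gamma-1)Q]^{-1/(2\gamma-1)}$. Hence

$$\frac{P_*}{P_c}=\frac{5-2\gamma}{2\gamma-1}\,[5(4\gamma-1)]^{1/(2\gamma-1)}.$$

This ratio decreases with $\gamma$. It equals $45$ at $\gamma=1$ and $(35/27)^{1/3}>1$ at $\gamma=2$. For $\gamma\le2$, Theorem 2 thus covers the whole region of the first-order transition. This includes the example $\gamma=5/4$, $P=P_c/8$ of Ref. [6]. Table I collects the results.

**Table I.** Topological numbers of the EPYM AdS system.

| Solutions counted | Boundary value | Low temperature | Topological number |
|---|---|---|---|
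| Wu-Yang only [6] | $b=0$ | one black hole | $1$ |
| all, $1/2<\gamma\le7/2$ | $b\ne0$ | no black hole | $0$ |
| all, $P<P_*$ | $b=0$ | infinitely many | partial sums $(-1)^{k+1}$ |

## IV. Phases of the first-order transition

The Kramers analysis of Ref. [6] treats the small and large Wu-Yang black holes as local minima of the thermal potential. We can test this once $w$ is allowed to vary.

For $\gamma\ge1$ and a compactly supported profile $w(r)$, the constraint (1) gives

$$U=\frac{r_h}2+\frac{\lambda r_h^3}6+\frac12\int_{r_h}^\infty\rho r^2dr-\pi Tr_h^2 .$$

Let $f=r'^2$ be the Wu-Yang metric function. At fixed $r_h$ and to second order in $w$,

$$\delta U=\gamma Q\int_{r_h}^\infty r^{4-4\gamma}\Big[f\Big(\frac{dw}{dr}\Big)^2-\frac{w^2}{r^2}\Big]dr .\tag{21}$$

For $\gamma=1$ this describes the known non-Abelian instability of magnetic black holes [10,16].

**Proposition 2.** *For every $\gamma\ge1$, the small and middle Wu-Yang black holes have a direction with $\delta U<0$. For $\gamma\ge5/4$, every Wu-Yang black hole has one.*

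*Proof.* Insert $w=1/r$ in Eq. (21), and use $f<1+\lambda r^2/3-(r_h+\lambda r_h^3/3)/r$ for $r>r_h$. This gives

$$\delta U<\frac Q4\,r_h^{1-4\gamma}\Big(\frac{\lambda r_h^2}{4\gamma-3}-1\Big).$$

At a turning point of $T_+(r_h)$ we have $\lambda r_h^2=1-(4\gamma-1)Qr_h^{2-4\gamma}<1$. The small and middle branches lie below the outer turning point, so on them $\lambda r_h^2<1\le4\gamma-3$ and $\delta U<0$. The same holds for the compactly supported profile $\max(1/r-1/L,0)$ when $L$ is large.

For $\gamma\ge5/4$ take $w=\max\{1-L^{-1}\ln(r/r_h),0\}$. Since $f\le Cr^2$, the positive term in Eq. (21) is $O(1/L)$. The negative term has a nonzero limit as $L\to\infty$. ∎

The Kramers rates of Ref. [6] therefore describe a system constrained to $w\equiv0$. Without the constraint, $U$ can be lowered from the small phase without crossing a barrier. For $\gamma\ge5/4$ the same is true of the large phase.

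## V. Discussions and Conclusions

We have computed the thermodynamic topological number of the EPYM AdS system with its spherically symmetric magnetic hair included. For $1/2<\gamma\le7/2$ and every nonzero boundary value, however small, $W=0$. There is no black hole at low temperature. At high temperature the small and large black holes contribute $-1$ and $+1$, which is the pattern of the class $W^{0-}$. For $\gamma=1$ this proves the minimum temperature and the existence of both branches seen numerically in Ref. [10].

The value $W=1$ belongs to the Wu-Yang line alone. That line reaches zero temperature through an extremal throat, and Proposition 1 shows that a throat can form only as $b\to0$. At $b=0$ and $P<P_*$ the throat produces infinitely many colored black holes at each temperature. Their winding numbers have no ordinary sum. The partial sums alternate between $1$ and $-1$, and their mean is the value $0$ found at every other boundary value.

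Two cases remain open. We have not determined the total number at $b=0$ for $P\ge P_*$, nor the count for $\gamma>7/2$, where Lemma 3 is not available. Electric and non-spherical configurations were not considered, and we make no claim about the dynamical stability of the colored solutions.
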